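\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\Acc}{\operatorname{Acc}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nk}[1]{\mathsf{N}_{#1}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\snd}[1]{{!}#1}
\newcommand{\rcv}[1]{{?}#1}

\title{On Expansions of Monadic Second-Order Logic with Perfect Powers and Other Curved Predicates}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{MSO with Perfect Powers and Other Curved Predicates}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
\keywords{Monadic second-order logic, undecidability, perfect powers, Hardy fields}

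\begin{document}

\maketitle

\begin{abstract}
It has been known since 1966 that the monadic second-order (MSO) theory of
$\langle \nat;<\rangle$ remains decidable if one adjoins a predicate for the
squares, or one for the cubes. We prove that it becomes undecidable if one
adjoins both, and also if one adjoins the single predicate of perfect powers.
More generally, the set of values of $\floor{F(n)}$ has an undecidable MSO
theory for every Hardy field function $F$ whose growth lies strictly between
$x^r$ and $x^{r+1}$, for an integer $r\ge1$. Together with matching
decidability results, this yields complete classifications for the sequences
$\floor{n^c}$, for finite families of powers with fixed exponents, and for
$\floor{F(n)}$ with $F$ any superlinear algebraic function. Our key tool is a
perfect queue, which a finite automaton can find in the digitisation of a curve.
\end{abstract}

\section{Introduction}\label{sec:intro}

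B\"uchi's decision procedure for the monadic second-order (MSO) theory of
$\langle\nat;<\rangle$~\cite{Buchi} raised a question that has occupied
logicians and computer scientists ever since: how much arithmetic can be added
to this structure before decidability is lost? The first answers came from
Elgot and Rabin~\cite{ER}. Their \emph{contraction method} decides the MSO
theory of $\langle\nat;<,P\rangle$ for a number of classical sets $P$, among
them the set $\Nk{k}=\{n^k\colon n\in\nat\}$ for each fixed $k$. Further
criteria for decidability were developed by Sem\"enov~\cite{Semenov}, Carton
and Thomas~\cite{CT}, Rabinovich~\cite{Rab}, and Rabinovich and
Thomas~\cite{RT}.

Two recent papers have widened the picture. Berth\'e \emph{et al.}~\cite{BKNOVW}
adjoin several predicates at once. They obtain decidability for any number of
geometric progressions, and for the squares together with the powers of $2$
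provided that the binary expansion of $\sqrt2$ is \emph{disjunctive}, i.e., has
every finite word as a factor. Nieuwveld and Ouaknine~\cite{NO} treat the
non-negative values of any simple, non-degenerate integer linear recurrence
sequence (LRS) with two dominant roots. They show that the increasing
enumeration of these values is \emph{prodisjunctive}: modulo every $M$, it
contains all words over the residues that occur infinitely often.

All of these results are positive. Computable predicates with an undecidable
MSO theory have been known since B\"uchi and Landweber~\cite{BL}, but the
published examples of which we are aware are built for the purpose, by encoding
computations. Can the squares and the cubes be adjoined together? Does any
classical set of integers have an undecidable MSO theory? We answer both
questions. Write $\Pow=\bigcup_{k\ge2}\Nk{k}$ for the set of perfect powers.

\begin{theorem}\label{thm:powers}
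The MSO theories of the structures $\langle\nat;<,\Nk2,\Nk3\rangle$ and
$\langle\nat;<,\Pow\rangle$ are undecidable.
\end{theorem}

The same holds for the predicate $\Nk2\cup\Nk3$. This is the value set of the
LRS given by $u_{2n}=n^2$ and $u_{2n+1}=n^3$, whose dominant roots are $1$ and
$-1$. So the theorem of~\cite{NO} does not extend to all LRS with two dominant
roots.

MSO can count, modulo any fixed $M$, the positive squares up to the $n$th cube.
It therefore has access to the residues of the sequence
\begin{equation*}
  \langle\floor{n^{3/2}}\rangle_{n=0}^\infty
  =\langle 0,1,2,5,8,11,14,18,22,27,31,36,41,46,52,58,64,\dots\rangle\,.
\end{equation*}
The usual routes to decidability require such residues to be either very
orderly (almost periodic) or very disorderly (disjunctive). These are neither:
they have only polynomially many factors of each length~\cite{DDMS,DDMSS}, yet
the local slope of $n^{3/2}$ keeps drifting. Our main result shows that this
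kind of drift causes undecidability in great generality. It concerns \emph{Hardy
field functions}, which include all algebraic functions and all functions built
from $x$ and real constants by arithmetic operations, $\exp$, and $\log$. For a
function $F$ defined for large $x$, let $P_F$ be the set of non-negative values
of $\floor{F(n)}$.

\begin{theorem}\label{thm:main}
Let $r\ge1$ be an integer and $F$ a Hardy field function such that
$F(x)/x^r\to+\infty$ and $F(x)/x^{r+1}\to0$. Then the MSO theory of
$\langle\nat;<,P_F\rangle$ is undecidable. In fact, for some $M$ depending only
on $r$, it is undecidable whether a given automaton accepts the word
$\langle\floor{F(n)}\bmod M\rangle_n$. For $r=1$ one can take $M=5$.
\end{theorem}

The first and last items below show that the theorem of Elgot and Rabin on
$k$th powers is, in two senses, close to best possible.

\begin{corollary}\label{cor:class}
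\begin{enumerate}
\item For real $c\ge1$, the MSO theory of
  $\langle\nat;<,\{\floor{n^c}\colon n\in\nat\}\rangle$ is decidable if and only
  if $c$ is an integer.
\item Let $f,g$ be non-constant integer-valued polynomials with positive leading
  coefficients, neither of whose degrees divides the other. Then the MSO theory
  of $\langle\nat;<,P_f,P_g\rangle$ is undecidable.
\item For integers $1\le k_1<\dots<k_s$, the MSO theory of
  $\langle\nat;<,\Nk{k_1},\dots,\Nk{k_s}\rangle$ is decidable if and only if
  $k_1\mid k_2\mid\cdots\mid k_s$.
\end{enumerate}
\end{corollary}

For algebraic functions we can show that Thm.~\ref{thm:main} describes the
\emph{only} source of undecidability. Here an \emph{algebraic function} is a
continuous real function, defined for large $x$, that is algebraic over
$\rat(x)$. It has a convergent Puiseux expansion in decreasing rational powers
of $x$.

\begin{definition}\label{def:wild}
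Let $F$ be an algebraic function. Write $F=p+G$, where $p$ is the longest
initial part of the expansion of $F$ that is a polynomial with rational
coefficients. We call $F$ \textbf{wild} if $G\sim\lambda x^c$ with
$\lambda\ne0$, and either
\begin{itemize}
\item $c>1$ and $c$ is not an integer, or
\item $0<c<1$ and the compositional inverse of $|G|$ is wild.
\end{itemize}
Otherwise $F$ is \textbf{tame}.
\end{definition}

This recursion resembles Euclid's algorithm and always terminates.

\begin{theorem}\label{thm:dichotomy}
Let $F$ be an algebraic function with $F(x)/x\to+\infty$. The MSO theory of
$\langle\nat;<,P_F\rangle$ is decidable if and only if $F$ is tame. Moreover,
tameness is a decidable property of $F$.
\end{theorem}

For example, the theory is decidable for $x^2+x^{1/3}$ and undecidable for
$x^2+x^{2/3}$. It is decidable for $\sqrt2x^2+x^{3/2}$ and undecidable for
$x^2+x^{3/2}$.

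Let us sketch the proof of Thm.~\ref{thm:main}. Near a lattice point at which a
curve meets a horizontal line to order $d$, it resembles $y=(t/X)^d$, and so
reaches height $j$ at about $t=Xj^{1/d}$. These numbers are \emph{rigid}, since
the one with index $2^dj$ is twice the one with index $j$. They are also
\emph{free}: as $X$ varies, those with squarefree index take independent values
modulo any integer. Rigidity means that a message written at index $j$ is
delivered, intact and in order, at index $2^dj$. Freedom means that every run of
a queue machine is written somewhere. The main difficulty is to make sure that
an automaton, which sees only residues, is never misled by a stretch of the curve
that merely looks like such a contact.

We close with some remarks on related techniques. Using a rigid delay as a queue
is a familiar device in the theory of real-time systems~\cite{AD,OW}. Deducing
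undecidability from the richness of an arithmetic sequence is the method of
Hieronymi and Schulz~\cite{HS}, developed further by Karimov, Nieuwveld, and
Ouaknine~\cite{KNO}. Brown and Konieczny~\cite{BK} prove undecidability for
Presburger arithmetic expanded by rounded Hardy field functions. The last three
works concern first-order theories with addition or a function symbol, which
allow distant parts of a sequence to be compared. MSO with unary predicates has
no such means, and there unconstrained richness leads to
\emph{decidability}~\cite{BKNOVW,NO}. In our setting the comparison has to be
carried out by the curve itself.

\section{Preliminaries}\label{sec:prelim}

The proofs of the lemmas in this section are routine and can be found in
App.~\ref{sec:omitted}.

\subsection{Automata Theory and Monadic Second-Order Logic}

For an infinite word $w$ over a finite alphabet, $\Acc_w$ denotes the problem of
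deciding whether a given deterministic Muller automaton accepts $w$. The MSO
theory of $\langle\nat;<,P_1,\dots,P_s\rangle$ is Turing equivalent to $\Acc_w$,
where $w$ is the characteristic word of the predicates~\cite{Buchi,Thomas}. If a
deterministic finite transducer maps $w$ to $v$, then $\Acc_v$ reduces to
$\Acc_w$, uniformly in the transducer~\cite{BKNOVW}. We alter or discard finite
prefixes without comment.

For an integer sequence $\langle a_n\rangle_n$, the \emph{residue problem}
$\Res(a)$ asks, given $M\ge2$ and an automaton, whether the automaton accepts
$\langle a_n\bmod M\rangle_n$. For a real function $F$, we write $\Res(F)$ for
the residue problem of $\langle\floor{F(n)}\rangle_n$.

\begin{lemma}\label{lem:counting}
Suppose that $\{p_0<p_1<\cdots\}$ and $P'$ are MSO-definable subsets of an
expansion of $\langle\nat;<\rangle$, and let $a_n=|P'\cap[0,p_n]|$. Then
$\Res(a)$ reduces to the MSO theory of that expansion.
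\end{lemma}

The next lemma is the contraction method of~\cite{ER}; compare
\cite[Sec.~2.2]{NO}.

\begin{lemma}\label{lem:contraction}
Let $w=c_0\,0^{g_0}c_1\,0^{g_1}\cdots$, where the letters $c_n$ and the numbers
$g_n$ are computable and $g_n\to\infty$ effectively. Then $\Acc_w$ reduces to
the acceptance problem for the words $\langle(c_n,g_n\bmod M)\rangle_n$, with $M$
part of the input. Consequently, if $\langle p_n\rangle_n$ is computable and
increasing and $p_{n+1}-p_n\to\infty$ effectively, then the MSO theory of
$\langle\nat;<,\{p_n\colon n\in\nat\}\rangle$ is Turing equivalent to $\Res(p)$.
\end{lemma}

A computable word $w$ is \emph{effectively almost periodic} if, given a finite
word $v$, one can compute $N$ such that either no occurrence of $v$ in $w$ starts
beyond $N$, or $v$ occurs in every factor of $w$ of length $N$. We use the
following result of Sem\"enov~\cite{Semenov,MSU}.

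\begin{theorem}\label{thm:semenov}
If $w$ is effectively almost periodic then $\Acc_w$ is decidable, uniformly in
the algorithms computing $w$ and $N$.
\end{theorem}

Let $\Gamma=\{\snd1,\snd2,\rcv1,\rcv2\}$. We read $\snd\sigma$ as sending the
letter $\sigma$ to a queue, and $\rcv\sigma$ as receiving it. A word over
$\Gamma$ is \emph{valid} if, in each of its prefixes, the sequence of letters
received is a prefix of the sequence of letters sent. A finite automaton with one
queue can simulate a Turing machine, which gives the following classical fact
(see, e.g., \cite{BZ}).

\begin{theorem}\label{thm:queue}
It is undecidable whether a given regular language $R\subseteq\Gamma^*$ contains
a valid word.
\end{theorem}

\subsection{Roundings and Hardy Fields}

Write $\Delta a_n=a_{n+1}-a_n$, and $\Delta_uf(x)=f(x+u)-f(x)$ with
$\Delta=\Delta_1$. If $f$ is of class $C^s$, then
\begin{equation}\label{eq:mvt}
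  \Delta_u^sf(x)=u^sf^{(s)}(\xi)\quad\text{for some }\xi\in[x,x+su]\,.
\end{equation}
A \emph{rounding} of $f$ is an integer sequence with $a_n\le f(n)\le a_n+1$.
Both $\floor{f(n)}$ and $\lceil f(n)\rceil-1$ are roundings. For any rounding and
any $s\ge1$,
\begin{equation}\label{eq:round}
  |\Delta^sa_n-\Delta^sf(n)|\le2^{s-1}\,.
\end{equation}

A \emph{Hardy field} is a field of germs at $+\infty$ of real functions that is
closed under differentiation; see, e.g., \cite{Bos}. Each of its elements is
eventually monotone, and so has a limit in $[-\infty,+\infty]$. We need only the
following properties.

\begin{definition}\label{def:curved}
A function $F\in C^{r+2}[x_0,\infty)$ is \textbf{curved of order $r\ge1$} if
$F^{(r)}\to+\infty$ and $F^{(r+1)}$ is positive, non-increasing, and tends to
$0$. When $r=1$, we also require that $|F'''|$ be non-increasing and that
$F'''=o\big((F'')^{4/3}\big)$.
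\end{definition}

\begin{lemma}\label{lem:hardy}
A function satisfying the hypotheses of Thm.~\ref{thm:main} is curved of order
$r$ on some half-line.
\end{lemma}

\subsection{Number Theory}

Besicovitch~\cite{Bes} proved that the $d$th roots of the $d$th-power-free
positive integers are linearly independent over $\rat$. Kronecker's theorem
states that if $\theta_1,\dots,\theta_s$ are linearly independent over $\rat$,
then the set of real $X$ for which $(X\theta_1,\dots,X\theta_s)$ lies in a given
non-empty open subset of $(\rel/\intg)^s$ is unbounded above. We also need a
uniform version of Weyl's theorem on polynomials. For both theorems
see~\cite{KN}.

\begin{lemma}\label{lem:weyl}
Let $\psi$ be a non-constant real polynomial with irrational leading
coefficient, and let $M,\ell\ge1$ and $\varepsilon>0$. There is $U_0$ with the
following property. For every real polynomial $\varphi$ having the same leading
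term as $\psi$, there is an integer $u\in[0,U_0]$ such that
$\varphi(u+t)-\psi(t)$ is within $\varepsilon$ of a multiple of $M$ for
$t=0,\dots,\ell$.
\end{lemma}

\section{Proof of the Main Result}\label{sec:main}

We prove the following statement. By Thm.~\ref{thm:queue} and
Lems.~\ref{lem:counting} and~\ref{lem:hardy}, it implies Thm.~\ref{thm:main}.
(In Lem.~\ref{lem:counting}, take a final segment of $P_F$, and $P'=\nat$.)

\begin{theorem}\label{thm:technical}
For each $r\ge1$ there is a modulus $M$, equal to $5$ if $r=1$, with the
following property. From a regular language $R\subseteq\Gamma^*$ one can compute
a regular language $L$ such that, for every $F$ that is curved of order $r$ and
every rounding $\langle a_n\rangle_n$ of $F$, the following are equivalent:
\begin{enumerate}
\item $R$ contains a valid word;
\item factors belonging to $L$ start at infinitely many positions of
  $\langle a_n\bmod M\rangle_n$.
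\end{enumerate}
\end{theorem}

In Sec.~\ref{sec:selfsimilar} we encode queues in self-similar words, and in
Sec.~\ref{sec:example} we illustrate the construction. In
Sec.~\ref{sec:staircases} we read such words off a curve, and in
Sec.~\ref{sec:proof} we complete the proof. Throughout, $d\ge2$ is an integer and
$B=2^d$.

\subsection{Reduction to Self-Similar Words}\label{sec:selfsimilar}

Let $w=w_1\cdots w_J$ be a word over the field $\mathbb F_3=\{0,1,2\}$. We say
that $w$ is \emph{dyadic} if $w_{Bj}=2w_j$ whenever $Bj\le J$. We say that it is
\emph{homogeneous} if $w_{m^dj}=mw_j$ for all $m,j\ge1$ with $m^dj\le J$. The
first property is what an automaton will be able to rely on. The second, stronger
one is what we shall be forced to obey when constructing examples.

Define $E(w)\in\Gamma^*$ by performing the following two steps for
$n=1,\dots,J-B$ in turn:
\begin{itemize}
\item if $B\mid n$ and $w_nw_{n+B}\ne0$, output $\rcv{(2w_n)}$;
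\item if $w_nw_{n+1}\ne0$, output $\snd{w_n}$.
\end{itemize}
The map $E$ is computed by a finite transducer, so $E^{-1}(R)$ is effectively
regular whenever $R$ is regular.

\begin{lemma}\label{lem:queue}
\begin{enumerate}
\item[(a)] If $w$ is dyadic, then $E(w)$ is valid.
\item[(b)] Every valid word equals $E(w)$ for some homogeneous $w$ with $J\ge B$
  and $w_1=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $Bj\le J-B$, then $w_{Bj}=2w_j$ and $w_{Bj+B}=2w_{j+1}$. As $2\cdot2=1$ in
$\mathbb F_3$, position $Bj$ outputs $\rcv\sigma$ exactly when position $j$
outputs $\snd\sigma$. The letters received at positions up to $n$ are therefore
the letters sent at positions up to $n/B$, in the same order.

(b) We first assign increasing positive real \emph{times} to the letters of the
given valid word. A send at time $x$ creates the \emph{deadline} $Bx$, which is
pending until the matching receive. The time of a receive is the earliest pending
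deadline. The time of a send is any number that exceeds all earlier times, is
smaller than all pending deadlines, and is not a rational multiple of an earlier
time. Such a number exists, because by induction all pending deadlines exceed the
last time assigned. Deadlines are created in increasing order, so each receive
takes place at the deadline of its matching send. Finally, let $\Omega>0$ exceed
all the times and be smaller than all deadlines still pending.

Let $x_1<\dots<x_s$ be the times of the sends and $\sigma_1,\dots,\sigma_s$ the
letters sent. The numbers $m^dx_i$, for $m\ge1$ and $1\le i\le s$, are pairwise
distinct. The squarefree integers have density $6/\pi^2>1/2$. Hence, as
$Z\to\infty$, we can choose integers $j_i=(x_i+o(1))Z$ such that $j_i$ and
$j_i+1$ are both squarefree. Put $J=\floor{\Omega Z}$. For $d$th-power-free $j$,
let $w_j=\sigma_i$ if $j\in\{j_i,j_i+1\}$, and $w_j=0$ if there is no such $i$.
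This extends uniquely to a homogeneous word of length $J$.

The non-zero letters of $w$ lie in the pairs of positions
$\{m^dj_i,\,m^dj_i+m^d\}$, with $m$ bounded independently of $Z$. For large $Z$,
distinct pairs are more than $B$ apart and none contains $1$. Two non-zero
letters at distance at most $B$ thus form a pair with $m\in\{1,2\}$. A pair with
$m=1$ outputs $\snd{\sigma_i}$ at position $j_i$. A pair with $m=2$ outputs
$\rcv{\sigma_i}$ at position $Bj_i$ if $Bx_i<\Omega$, and lies beyond $J$
otherwise. For large $Z$ these positions are ordered as the corresponding times
are, so $E(w)$ is the given word.
\end{proof}

\subsection{An Extended Example}\label{sec:example}

Take $d=2$, so that $B=4$. Consider the homogeneous word of length $130$ whose
non-zero letters at squarefree positions are
\begin{equation*}
  w_5=w_6=1\,,\qquad w_{13}=w_{14}=2\,,\qquad w_{29}=w_{30}=1\,.
\end{equation*}
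Homogeneity forces $w_{20}=w_{24}=2$, $w_{52}=w_{56}=1$, and
$w_{116}=w_{120}=2$. It also forces the unwanted echoes $w_{80}=w_{96}=1$ and
$w_{125}=2$. These are isolated, so $E$ ignores them; this is the reason for
encoding messages by pairs. We obtain the valid word
$E(w)=\snd1\;\snd2\;\rcv1\;\snd1\;\rcv2\;\rcv1$.

To see where self-similar words come from, take the parabola
$\psi(t)=X^{-2}(t-\frac12)(t-\frac32)$ with $X=100$. The sequence
$\floor{\psi(t)}$ begins with $0,-1,0$. This \emph{dip} is visible to an
automaton, and it pins the vertex of the parabola close to a lattice point. The
sequence then first reaches the values $1,2,\dots,12$ at
\begin{equation*}
  t=102,\ 143,\ 175,\ 202,\ 225,\ 246,\ 266,\ 284,\ 302,\ 318,\ 333,\ 348\,.
\end{equation*}
The lengths $\ell_1,\ell_2,\dots$ of the runs in between are
$41,32,27,23,21,20,18,18,16,15,15$, and each $\ell_j$ is close to
$X(\sqrt{j+1}-\sqrt j)$. Notice that
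\begin{equation*}
  \ell_4+\ell_5+\ell_6+\ell_7=82=2\ell_1\,,\qquad
  \ell_8+\ell_9+\ell_{10}+\ell_{11}=64=2\ell_2\,.
\end{equation*}
In general such relations hold only up to a bounded error. We shall remove the
error by insisting that each $\ell_j$ be close to a multiple $Ks_j$ of a large
constant $K$. The partial sums of the $s_j$ modulo $3$ then yield a dyadic word.
By choosing $X$ suitably we can obtain any homogeneous word starting with $0$,
including the one above.

\subsection{Staircases}\label{sec:staircases}

\begin{definition}
A \textbf{staircase} is a sequence of integers $b_0,\dots,b_T$, with $T>d$, such
that
\begin{enumerate}
\item for $0\le t\le d$, $b_t=0$ if $d-t$ is even and $b_t=-1$ if $d-t$ is odd;
\item $b_{t+1}-b_t\in\{0,1\}$ for $d\le t<T$, and $b_T-b_{T-1}=1$.
\end{enumerate}
Its \textbf{height} is $J=b_T$. For $1\le j\le J$, let $t_j$ be the least $t$
with $b_t=j$. The \textbf{run lengths} are $\ell_j=t_{j+1}-t_j$ for $1\le j<J$.
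The staircase is \textbf{$\Lambda$-gentle} if $t_1$ and all the $\ell_j$ are at
least $\Lambda$.
\end{definition}

Suppose that a staircase is a rounding of $h\in C^d[0,T]$. Then
$(-1)^{d-t}h(t)\ge0$ for $t=0,\dots,d$. It follows that
$\Delta^sh(0)\cdot\Delta^sh(1)\le0$ for $0\le s<d$. By \eqref{eq:mvt} and
continuity,
\begin{equation}\label{eq:zeros}
  \text{each of } h,h',\dots,h^{(d-1)}\text{ has a zero in }[0,d]\,.
\end{equation}

Call $h\in C^{d+1}[0,T]$ \emph{steady} if $h^{(d)}>0$ and
$|h^{(d+1)}|\le(h^{(d)})^2$ throughout. Put $\rho_j=(j+1)^{1/d}-j^{1/d}$. The
following lemma expresses rigidity. It is essential that the error does not
depend on $h$, $j$, or $T$.

\begin{lemma}\label{lem:rigidity}
There are positive integers $\Lambda$ and $C$, depending only on $d$, with the
following property. If a $\Lambda$-gentle staircase is a rounding of a steady
function $h$, and $X=(d!/h^{(d)}(0))^{1/d}$, then $|\ell_j-X\rho_j|\le C$ for
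$1\le j<J$.
\end{lemma}
\begin{proof}
All implied constants depend only on $d$, and we take $\Lambda$ large in terms of
$d$. Let $\beta=h^{(d)}(0)$. Steadiness gives $|(1/h^{(d)})'|\le1$, and so
\begin{equation}\label{eq:lipschitz}
  \big|1/h^{(d)}(t)-1/\beta\big|\le t\qquad(0\le t\le T)\,.
\end{equation}
As $T\ge J\Lambda$, we have $|h(t)|\le J+1\le2T/\Lambda$ at integers $t$. Apply
\eqref{eq:mvt} with $x=0$, $s=d$, and $u=\floor{T/d}\ge T/(2d)$. This gives a
point $\xi\in[0,T]$ with $h^{(d)}(\xi)=O(T^{1-d}/\Lambda)=O(1/(\Lambda T))$. By
\eqref{eq:lipschitz}, $\beta T=O(1/\Lambda)$. Using \eqref{eq:lipschitz} again,
$h^{(d)}(t)=\beta(1+O(\beta t))$ on $[0,T]$.

By \eqref{eq:zeros} and downward induction on $s$, we have $h^{(s)}=O(\beta)$ on
$[0,d]$ for all $s\le d$. Write $\eta=1/t+\beta t$. Taylor's theorem at $0$ now
yields, for $1\le t\le T$,
\begin{equation}\label{eq:taylor}
  h(t)=\frac{t^d}{X^d}\big(1+O(\eta)\big)\,,\qquad
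  h'(t)=\frac{d\,t^{d-1}}{X^d}\big(1+O(\eta)\big)\,.
\end{equation}
On $[\Lambda-1,T]$ we have $\eta=O(1/\Lambda)$, so we may assume that both error
terms are at most $1/2$ in absolute value there. In particular $h'>0$ on this
interval. Since $h(t_j-1)\le j\le h(t_j)$, the inverse $\tau$ of $h$ on this
interval is defined on $[1,J]$, and $t_j-1\le\tau(j)\le t_j$.

Let $y\in[1,J]$ and $t=\tau(y)$. By \eqref{eq:taylor}, both $\tau'(y)=1/h'(t)$
and $\frac Xd\,y^{1/d-1}$ are of the form $\frac1dX^dt^{1-d}(1+O(\eta))$. Since
$\beta X^d=d!$ and $d\ge2$, their difference is
\begin{equation*}
  O\big(X^dt^{1-d}\eta\big)=O\big((X/t)^d+\beta X^dt^{2-d}\big)=O(1/y+1)=O(1)\,.
\end{equation*}
Integrating over $[j,j+1]$ gives $\tau(j+1)-\tau(j)=X\rho_j+O(1)$, and the
left-hand side is within $1$ of $\ell_j$.
\end{proof}

Fix such $\Lambda$ and $C$, and let $K=(B+2)(2C+1)+1$. A staircase is
\emph{readable} if each $\ell_j$ is within $C+1$ of a multiple $Ks_j$ of $K$. The
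integers $s_j$ are then unique. The \emph{word} of a readable staircase is
$w_1\cdots w_J\in\mathbb F_3^J$, where $w_1=0$ and $w_{j+1}=w_j+s_j$.

Given a regular language $R\subseteq\Gamma^*$, let $S_R$ be the set of readable
$\Lambda$-gentle staircases of height $J\ge B$ whose word satisfies $w_B=0$ and
$E(w)\in R$. Note that $s_j\bmod3$ depends only on $\ell_j\bmod3K$, and that the
increments of a staircase can be recovered from its residues modulo any $M\ge3$.
The reductions modulo $M$ of the members of $S_R$ therefore form an effectively
regular language.

Our model curves are the polynomials
\begin{equation*}
  \psi_\beta(t)=\beta\binom{t-1/2}{d}
  =\frac{\beta}{d!}\prod_{i=1}^d\Big(t-i+\frac12\Big)\qquad(\beta>0)\,.
\end{equation*}
They are steady, as $\psi_\beta^{(d)}=\beta$. If $\beta$ is irrational, then so
is $\psi_\beta(t)$ for every integer $t$.

\begin{lemma}\label{lem:staircase}
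\begin{enumerate}
\item[(a)] If a steady function has a rounding in $S_R$, then $R$ contains a
  valid word.
\item[(b)] If $R$ contains a valid word, then there are an irrational
  $\beta\in(0,1)$ and an integer $T$ such that
  $\langle\floor{\psi_\beta(t)}\rangle_{t=0}^T\in S_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lem.~\ref{lem:rigidity}, $|Ks_j-X\rho_j|\le2C+1$ for all $j$. Let
$B(j+1)\le J$. Since $\sum_{i=0}^{B-1}\rho_{Bj+i}=2\rho_j$, we get
\begin{equation*}
  K\Big|\sum_{i=0}^{B-1}s_{Bj+i}-2s_j\Big|\le(B+2)(2C+1)<K\,.
\end{equation*}
The integer between the bars is thus $0$, and so
$w_{B(j+1)}-w_{Bj}=2(w_{j+1}-w_j)$. As $w_B=0=2w_1$, the word $w$ is dyadic. By
Lem.~\ref{lem:queue}(a), the word $E(w)\in R$ is valid.

(b) By Lem.~\ref{lem:queue}(b), there is a homogeneous $w$ of length $J\ge B$
with $w_1=0$ and $E(w)\in R$. Note that $w_B=2w_1=0$. Consider the real numbers
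$X$ such that, for every $d$th-power-free $j\le J$, the distance from $Xj^{1/d}$
to $Kw_j+3K\intg$ is less than $1/(2J)$. They form an open set, which is
unbounded above by the theorems of Besicovitch and Kronecker. Choose a large $X$
in this set for which $\beta=d!/X^d$ is irrational. By homogeneity, $Xj^{1/d}$ is
within $1/2$ of $Kw_j+3K\intg$ for \emph{every} $j\le J$.

For $t=0,\dots,d$, the number $\psi_\beta(t)$ has sign $(-1)^{d-t}$ and, for
large $X$, absolute value less than $1/2$. On $[d,\infty)$ the polynomial
$\psi_\beta$ is increasing. It reaches $J$ no later than $t=d+XJ^{1/d}$, and its
derivative on $[0,\,d+XJ^{1/d}+1]$ tends to $0$ uniformly as $X\to\infty$. So for
large $X$ the values $\floor{\psi_\beta(t)}$, up to the first occurrence of $J$,
form a $\Lambda$-gentle staircase. By Lem.~\ref{lem:rigidity}, each $\ell_j$ is
within $C+1$ of $K(w_{j+1}-w_j)+3K\intg$. Hence the staircase is readable and its
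word is $w$.
\end{proof}

\subsection{Proof of the Main Theorem}\label{sec:proof}

The function $F$ is not itself steady; we shall obtain steady functions by
subtracting polynomials. The automaton must then certify steadiness from residues
alone. It does so by looking to the left of the staircase, and checking that the
$(d-1)$th derivative has already risen by a definite amount. Set
\begin{equation*}
  D=d\,2^{d+2}\qquad\text{and}\qquad M_d=10D\,.
\end{equation*}

\begin{proposition}\label{prop:local}
From a regular $R\subseteq\Gamma^*$ one can compute a regular language $L_R$ over
$\{0,\dots,M_d-1\}$ with the following properties.
\begin{enumerate}
\item[(a)] Let $f\in C^{d+1}[n_1,n_2]$, where $f^{(d+1)}$ is non-increasing and
  $0<f^{(d+1)}\le1$. If a rounding $a_{n_1},\dots,a_{n_2}$ of $f$ reduces modulo
  $M_d$ to a word in $L_R$, then $R$ contains a valid word.
\item[(b)] If $R$ contains a valid word, then there are $\beta\in(0,1)$,
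  $\delta>0$, and $U\in\nat$ such that the following holds. Whenever
  $n,k\in\intg$ and $f\in C^d[n,n+U]$ satisfies
  $|f^{(d)}-\beta-kM_d|<\delta$ throughout, every rounding of $f$ has, modulo
  $M_d$, a factor in $L_R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $M=M_d$; all congruences are modulo $M$. A word $a_{n_1}\cdots a_{n_2}$
belongs to $L_R$ if there is an index $n_0\ge n_1+d$ such that
\begin{enumerate}
\item[(L1)] $a_{n_0},\dots,a_{n_2}$ is congruent to a staircase
  $b_0,\dots,b_T\in S_R$;
\item[(L2)] there are integers $c_n\equiv\Delta^{d-1}a_n$, for
  $n_1\le n\le n_0+1$, with $|c_n|\le2D$ and $c_{n_1}\le-D$.
\end{enumerate}
This language is effectively regular.

(a) We may assume that $n_0=0$, so that $n_2=T$. By \eqref{eq:mvt} and
\eqref{eq:round}, $|\Delta^{d+1}a_t|\le2^d+1$. As the increments of $b$ lie in
$\{-1,0,1\}$, we also have $|\Delta^{d+1}b_t|\le2^d$. So $\Delta^{d+1}(a_t-b_t)$
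is a multiple of $M$ of absolute value less than $M$, and hence is $0$. Therefore
$a_t-b_t=p(t)$ on $[0,T]$ for a polynomial $p$ of degree at most $d$. By Newton's
interpolation formula, $p(\intg)\subseteq M\intg$. Let $h=f-p$, and put
$b_t=a_t-p(t)$ for $n_1\le t<0$ as well. Then $b$ is a rounding of $h$, and
$h^{(d+1)}=f^{(d+1)}$. By Lem.~\ref{lem:staircase}(a), it suffices to show that
$h$ is steady on $[0,T]$.

For $n_1\le t\le1$, the numbers $e_t=\Delta^{d-1}b_t-c_t$ are multiples of $M$.
They satisfy
\begin{equation*}
  |e_0|,|e_1|\le2^{d-1}+2D<M\qquad\text{and}\qquad
  |\Delta^2e_t|\le2^d+1+8D<M\,,
\end{equation*}
so they all vanish. In particular $\Delta^{d-1}b_{n_1}\le-D$. Let
$\chi=h^{(d-1)}$. By \eqref{eq:mvt} and \eqref{eq:round}, there is
$\xi\in[n_1,n_1+d-1]$ with $\chi(\xi)\le-D+2^{d-2}$. Note that $\xi<0$.

Since $|h(t)|\le1$ for $t=0,\dots,d$, the function $h^{(d)}$ takes a value of
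modulus at most $2^d$ on $[0,d]$. Thus $|h^{(d)}|\le2^d+d\le2^{d+1}$ on $[0,d]$.
By \eqref{eq:zeros}, $|\chi(0)|\le d\,2^{d+1}=D/2$. Hence
$\chi(\xi)\le\chi(0)-1$.

Let $\gamma=h^{(d+1)}(0)>0$. By monotonicity, $\chi''\ge\gamma$ on $[\xi,0]$, and
so
\begin{equation*}
  -1\ge\chi(\xi)-\chi(0)\ge-\chi'(0)|\xi|+\gamma\xi^2/2\,.
\end{equation*}
It follows that $h^{(d)}(0)=\chi'(0)\ge1/|\xi|+\gamma|\xi|/2\ge\sqrt{2\gamma}$.
On $[0,T]$ we therefore have $h^{(d)}\ge\sqrt{2\gamma}$ and
$0<h^{(d+1)}\le\gamma$. So $h$ is steady.

(b) Take $\beta$ and $T$ from Lem.~\ref{lem:staircase}(b), and put
$b_t=\floor{\psi_\beta(t)}$ for $t\in\intg$. We have
$\Delta^{d-1}\psi_\beta(t)=\beta(t-\frac12)$. Let $n_1$ be the largest integer
with $\beta(n_1-\frac12)\le-D-2^{d-2}$; then $n_1\le-d$. By \eqref{eq:round}, the
integers $c_t=\Delta^{d-1}b_t$ satisfy $c_{n_1}\le-D$, and
$|c_t|\le D+2^{d-1}+1\le2D$ for $n_1\le t\le1$. Thus $b_{n_1},\dots,b_T$ reduces
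to a word in $L_R$.

Choose $\varepsilon>0$ such that $\psi_\beta(n_1),\dots,\psi_\beta(T)$ are all at
distance more than $2\varepsilon$ from $\intg$. Apply Lem.~\ref{lem:weyl} to
$\psi_\beta(n_1+\cdot\,)$, with $\ell=T-n_1$, to obtain an integer $U_0$. Put
$U=U_0+\ell$ and $\delta=\varepsilon/U^d$.

Now let $f$ be as in the statement. Subtracting $kM\binom xd$ changes no
residues, so we may assume that $k=0$. By Taylor's theorem, $f(n+t)$ is within
$\varepsilon$ of a polynomial $\varphi(t)$ with leading term $\beta t^d/d!$, for
$0\le t\le U$. So for some $u\le U_0$ and all $t=0,\dots,\ell$, the number
$f(n+u+t)$ is within $2\varepsilon$ of $\psi_\beta(n_1+t)+M\intg$. Every rounding
of $f$ therefore satisfies $a_{n+u+t}\equiv b_{n_1+t}$ for these $t$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:technical} for $r\ge2$]
Take $d=r$, $M=M_r$, and $L=L_R$. Since $F^{(r+1)}\le1$ eventually, item~2
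implies item~1 by Prop.~\ref{prop:local}(a). Conversely, assume item~1 and take
$\beta,\delta,U$ from Prop.~\ref{prop:local}(b). For every large $k$ there is
$x_k$ with $F^{(r)}(x_k)=\beta+kM$, and $x_k\to\infty$. On
$[\lceil x_k\rceil,\lceil x_k\rceil+U]$ we have
$|F^{(r)}-\beta-kM|\le(U+1)F^{(r+1)}(x_k)$, which is less than $\delta$ for large
$k$. Item~2 follows.
\end{proof}

When $r=1$ the second derivative of $F$ tends to $0$, so $F$ cannot imitate a
fixed parabola. We subtract a linear function and exchange the axes. Just after
the point at which $F'$ passes through an integer, the resulting inverse function
takes every negative second derivative.

\begin{proof}[Proof of Thm.~\ref{thm:technical} for $r=1$]
Take $d=2$, let $N=M_2$, and let $L_R$ be as in Prop.~\ref{prop:local}.

For $k\in\intg$, put $G(x)=F(x)-kx$, and let $H$ be the inverse of $G$ on a
half-line on which $G'>0$. Write $\kappa=-H''$. With the derivatives of $F$ and
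$G$ evaluated at $H(y)$, and recalling that $F'''\le0$, we have
\begin{equation*}
  H'=\frac1{G'}\,,\qquad \kappa=\frac{F''}{(G')^3}\,,\qquad
  H'''=\frac{|F'''|}{(G')^4}+\frac{3(F'')^2}{(G')^5}\,.
\end{equation*}
These three functions of $y$ are positive and non-increasing. Eliminating $G'$
gives
\begin{equation}\label{eq:third}
  H'''=\kappa^{4/3}\,\frac{|F'''|}{(F'')^{4/3}}+3\kappa^{5/3}(F'')^{1/3}\,.
\end{equation}
So at points where $\kappa(y)\le3N$, the value $H'''(y)$ tends to $0$ as
$H(y)\to\infty$, uniformly in $k$.

\emph{The language.} Let $L$ consist of the words $a_{m_0-1}\cdots a_{m_S}$ over
$\{0,\dots,4\}$ in which every difference $a_n-a_{n-1}$ is $0$ or $1$ modulo $5$,
the value $1$ is taken exactly at $m_0<\dots<m_S$ with $S\ge3$, and
\begin{enumerate}
\item[(J1)] $m_S-m_{S-1}\le4N$;
\item[(J2)] for $1\le i\le S-2$, $\Delta^2m_i$ is congruent modulo $10N$ to an
  integer in $[-N-2,\,2]$;
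\item[(J3)] for some integer $c$, the word
  $\langle(m_i+c)\bmod N\rangle_{i=1}^S$ has a factor in $L_R$.
\end{enumerate}
An automaton can check these conditions by counting positions modulo $10N$, and
gaps up to $4N$. So $L$ is effectively regular. Conditions (J1) and (J2) serve to
certify that $\kappa$ is bounded.

\emph{Item 2 implies item 1.} Consider a factor in $L$ with $m_0$ large. Since
$|\Delta^2a_n|\le3$, there is a single $k\in5\intg$ such that
$a_n-a_{n-1}\in\{k,k+1\}$ throughout the factor. The rounding $g_n=a_n-kn$ of $G$
increases by $1$ at each $m_i$ and is otherwise constant. Put
$y_i=g_{m_i}=y_0+i$. Then $G(m_i-1)\le y_i\le G(m_i)$. As $G$ is convex and
$G(m_0-1)\le y_0$, we have $G'(x)>0$ whenever $x\ge m_0-1$ and $G(x)>y_0$. Thus
$H$ is defined on $(y_0,\infty)$, and
\begin{equation}\label{eq:jumps}
  m_i-1\le H(y_i)\le m_i\qquad(1\le i\le S)\,.
\end{equation}
In other words, $y_i\mapsto m_i-1$ is a rounding of $H$.

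By (J1) and concavity, $H'(y_S)\le4N+1$. As $\kappa=F''\cdot(H')^3$ and $m_0$ is
large, we get $\kappa(y_S)\le1$. We claim that $\kappa(y_1)\le3N$. If not, then
$\kappa(y)=3N$ for some $y\in(y_1,y_S)$. By \eqref{eq:third},
$|\kappa'|=H'''\le1$ on $[y,\infty)$, so $y_S-y\ge3N-1\ge3$. Let $i$ be such that
$y_i=\lceil y\rceil$. Then $1\le i\le S-2$, and $3N-3\le\kappa\le3N$ on
$[y_i,y_i+2]$. By \eqref{eq:mvt} and \eqref{eq:round},
$\Delta^2m_i\in[-3N-2,\,-3N+5]$, which contradicts (J2). This proves the claim.

By \eqref{eq:third}, we now have $0<H'''\le1$ on $[y_1,y_S]$. In view of (J3),
Prop.~\ref{prop:local}(a) applies to $H+c+1$, and so $R$ contains a valid word.

\emph{Item 1 implies item 2.} Take $\beta,\delta,U$ from
Prop.~\ref{prop:local}(b). Let $k$ be a large multiple of $5$, let $x_k$ satisfy
$F'(x_k)=k$, and let $H$ be the inverse of $G$ on $(x_k,\infty)$. Both $\kappa$
and $H'$ decrease from $+\infty$ to $0$. Define $y_*$ and $y^*$ by
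$\kappa(y_*)=N-\beta$ and $H'(y^*)=2$. As $k\to\infty$, we have $x_k\to\infty$
and hence
\begin{equation*}
  H'''(y_*)\to0\,,\qquad H'(y_*)=(\kappa/F'')^{1/3}\to\infty\,,\qquad
  y^*-y_*\ge\big(H'(y_*)-2\big)/N\to\infty\,.
\end{equation*}
Let $y_0,\dots,y_S$ be the consecutive integers from $\lceil y_*\rceil+1$ to
$\floor{y^*}-1$, and let $I=[H(y_0-1),\,H(y_S+1)]$.

On $I$ we have $0<G'\le1/2$, so the increments of the rounding $g_n=a_n-kn$ there
lie in $\{0,1\}$. Moreover $I\supseteq[H(y_0)-2,\,H(y_S)+2]$. Hence $g_n<y_0$ at
the first integer of $I$, and $g_n\ge y_S$ at the last. So within $I$ the
sequence $g_n$ steps up to $y_0,\dots,y_S$ at certain positions $m_0<\dots<m_S$,
and \eqref{eq:jumps} holds. It remains to verify the three conditions.
\begin{itemize}
\item Since $y^*-y_{S-1}<3$, we have $H'(y_{S-1})\le2+3N$. Thus
  $m_S-m_{S-1}\le3N+3$, which gives (J1).
\item Since $0<\kappa<N$ on $[y_0,y_S]$, (J2) follows from \eqref{eq:mvt} and
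  \eqref{eq:round}.
\item For large $k$ we have $y_1+U\le y_S$, and
  $|H''-\beta+N|\le(U+3)H'''(y_*)<\delta$ on $[y_1,y_1+U]$. So
  Prop.~\ref{prop:local}(b) gives (J3) with $c=-1$.
\end{itemize}
We have found a factor in $L$ starting beyond $x_k$, for every large $k\in5\intg$.
\end{proof}

\section{Proofs of the Classification Results}\label{sec:class}

\subsection{Powers and Polynomials}

\begin{proof}[Proof of Cor.~\ref{cor:class}]
Item~1 follows from Thm.~\ref{thm:main} when $c$ is not an integer, and
from~\cite{ER} when it is.

For item~2, assume that $\deg f<\deg g$. For large $x$, let $F(x)$ be the largest
real $y$ with $f(y)=g(x)$. This is an algebraic function, and
$F\sim\lambda x^{c}$ with $\lambda>0$ and $c=\deg g/\deg f$. As $c>1$ is not an
integer, $\Res(F)$ is undecidable by Thm.~\ref{thm:main}. For large $n$, the
values $g(n)$ enumerate a final segment of $P_g$ in increasing order, and
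$|P_f\cap[0,g(n)]|-\floor{F(n)}$ is constant. Now apply Lem.~\ref{lem:counting}.

The ``only if'' part of item~3 is a special case of item~2. For the converse we
use induction on $s$, the case $s=0$ being B\"uchi's theorem. If $k_1=1$, the
first predicate can be dropped. Otherwise the characteristic word is
$c_0\,0^{g_0}c_1\,0^{g_1}\cdots$, where $g_n=(n+1)^{k_1}-n^{k_1}-1$. The letter
$c_n$ is determined by the $n$th letter of the characteristic word $v$ of
$\Nk{k_2/k_1},\dots,\Nk{k_s/k_1}$, and $g_n\bmod M$ is determined by $n\bmod M$.
So $\langle(c_n,g_n\bmod M)\rangle_n$ is the image of $v$ under a transducer. We
conclude by Lem.~\ref{lem:contraction} and the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:powers}]
The first assertion is contained in Cor.~\ref{cor:class}. For the second, let $P$
be any set with $\Nk2\cup\Nk3\subseteq P\subseteq\Pow$. The $2$-adic valuation of
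a non-zero $k$th power is divisible by $k$. Hence a perfect power of valuation
$2$ is a square, and one of valuation $3$ is a cube. Consequently,
\begin{equation*}
  P\cap(8\nat+4)=\{(4n+2)^2\colon n\in\nat\}\,,\qquad
  P\cap(16\nat+8)=\{(4n+2)^3\colon n\in\nat\}\,.
\end{equation*}
Both sets are MSO-definable in $\langle\nat;<,P\rangle$, so item~2 of
Cor.~\ref{cor:class} applies.
\end{proof}

\subsection{Algebraic Functions}

Algebraic functions are given by first-order definitions over the ordered field
of reals, whose theory is decidable by Tarski's theorem. In particular, their
integer parts and their Puiseux expansions are computable, and their limits are
attained effectively.

We begin with the basic decidable case. The argument is in the spirit of earlier
work on almost periodic and toric words~\cite{MSU,Toric}; see also~\cite{Vah} on
noisy toric words.

\begin{lemma}\label{lem:irrational}
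Let $G$ be an algebraic function with $G\sim\lambda x^r$, where $r\ge1$ is an
integer and $\lambda$ is irrational. Then $\Res(G)$ is decidable.
\end{lemma}
\begin{proof}
By Thm.~\ref{thm:semenov}, it is enough to show that
$w=\langle\floor{G(n)}\bmod M\rangle_n$ is effectively almost periodic, uniformly
in $M$. Let $v=v_0\cdots v_\ell$ be given, and let $\Phi$ be the set of real
polynomials with leading term $\lambda t^r$. For a real $\varepsilon$ of either
sign, say that $\varphi\in\Phi$ \emph{$\varepsilon$-fits at $u$} if for each
$t=0,\dots,\ell$ there is an integer $b\equiv v_t\pmod M$ with
$b+\varepsilon\le\varphi(u+t)\le b+1-\varepsilon$. By Newton's formula, this
depends only on the class of $\langle\Delta^s\varphi(0)\rangle_{s=0}^{r-1}$ in
the compact torus $(\rel/M\intg)^r$.

We claim that for some rational $\varepsilon>0$ and some $U\in\nat$, one of the
following holds:
\begin{enumerate}
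\item[(i)] no $\varphi\in\Phi$ $(-\varepsilon)$-fits at $0$;
\item[(ii)] every $\varphi\in\Phi$ $\varepsilon$-fits at some integer
  $u\in[0,U]$.
\end{enumerate}
Suppose that (i) fails for all $\varepsilon>0$. By compactness, some
$\varphi\in\Phi$ $0$-fits at $0$. Since $\lambda$ is irrational, $\varphi$ takes
integer values at no more than $r$ integers. A polynomial of degree less than $r$
can take any prescribed signs at these points. Adding a small multiple of a
suitable such polynomial, we obtain $\psi\in\Phi$ that $2\varepsilon$-fits at $0$
for some rational $\varepsilon>0$. Then (ii) follows from Lem.~\ref{lem:weyl}.

We may restrict to $\Delta^s\varphi(0)\in[0,M]$ for $s<r$, and then only finitely
many integers $b$ are relevant. As $\lambda$ is algebraic, (i) and (ii) are
decidable by Tarski's theorem, so we can find $\varepsilon$ and $U$ by exhaustive
search. Since $G^{(r)}\to r!\,\lambda$, we can compute $n_0$ such that for all
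$n\ge n_0$, the function $G(n+\cdot\,)$ is within $\varepsilon/2$ of a member of
$\Phi$ on $[0,U+\ell]$. In case (i), no occurrence of $v$ in $w$ starts at any
$n\ge n_0$. In case (ii), an occurrence starts in $[n,n+U]$ for every $n\ge n_0$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:dichotomy}]
Let $e(F)$ be the least $e\ge1$ such that all exponents in the expansion of $F$
lie in $\frac1e\intg$. Write $F=p+G$ as in Def.~\ref{def:wild}, with
$G\sim\lambda x^c$; if $G=0$, set $c=-\infty$. When $0<c<1$, let $H$ be the
inverse of $|G|$.

\emph{Termination.} Suppose that $0<c<1$, and write $e=e(F)$ and $c=a/e$. Then
$|G|^{1/a}$ is a convergent Laurent series in $x^{1/e}$ with leading term of
degree $1$. Inverting it expresses $x^{1/e}$, and hence $H(y)$, as a Laurent
series in $y^{1/a}$. Thus $e(H)\le a<e(F)$. So the recursion in
Def.~\ref{def:wild} terminates, and tameness is decidable.

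A \emph{rescaling} of $F$ is a function $uF(vx)$ with $u,v\in\rat$, $u\ne0$, and
$v>0$. Rescaling $F$ preserves $e(F)$ and $c$, and rescales $G$ and $H$. By
induction on $e(F)$, it preserves tameness.

\emph{Three reductions.} We write $\le$ and $\equiv$ for Turing reducibility and
equivalence.
\begin{enumerate}
\item[(R1)] $\Res(F+q)\equiv\Res(F)$ for $q\in\intg[x]$, since $q(n)\bmod M$ is
  periodic.
\item[(R2)] $\Res(F(Nx))\le\Res(F)\le\Res(NF)$ for every integer $N\ge1$. For the
  first reduction, keep every $N$th letter. For the second, note that
  $\floor{NF(n)}\bmod NM$ determines $\floor{F(n)}\bmod M$.
\item[(R3)] If $0<c<1$, then $\Res(G)\equiv\Res(-H)$ when $\lambda>0$, and
  $\Res(G)\equiv\Res(H)$ when $\lambda<0$.
\end{enumerate}
To see (R3), note that $\floor{G(n)}$ is eventually monotone with steps of size
at most $1$. For large integers $y$, its steps occur at the positions
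$\lceil H(y)\rceil=-\floor{-H(y)}$ when $\lambda>0$, and at $\floor{H(y)}+1$ when
$\lambda<0$. Transducers translate between the words
$\langle\floor{G(n)}\bmod M\rangle_n$ and the characteristic word of this set of
positions. Since $H'\to\infty$, (R3) follows from Lem.~\ref{lem:contraction}.

\emph{The dichotomy.} We show by induction on $e(F)$ that, for every algebraic
function $F$, the problem $\Res(F)$ is decidable if and only if $F$ is tame. Let
$N\ge1$ be such that $Np\in\intg[x]$.

Suppose that $F$ is tame. By (R1) and (R2), $\Res(F)\le\Res(NG)$. There are three
cases.
\begin{itemize}
\item If $c\le0$, then $NG$ is bounded and eventually monotone, so
  $\floor{NG(n)}$ is eventually constant.
\item If $c$ is a positive integer, then $\lambda$ is irrational by the choice of
  $p$, and Lem.~\ref{lem:irrational} applies to $NG$.
\item If $0<c<1$, then $H$ is tame. By (R3), $\Res(NG)$ is equivalent to the
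  residue problem of a rescaling of $H$, which is decidable by induction.
\end{itemize}

Suppose that $F$ is wild. Then $c>0$, so $p$ has no constant term and
$p(Nx)\in\intg[x]$. By (R1) and (R2), $\Res(G(Nx))\le\Res(F)$. There are two
cases.
\begin{itemize}
\item If $c>1$, then $|G(Nx)|$ is curved by Lem.~\ref{lem:hardy}. One of the
  sequences $\floor{G(Nn)}$ and $-\floor{G(Nn)}-1$ is a rounding of it. So
  $\Res(G(Nx))$ is undecidable by Thms.~\ref{thm:technical}
  and~\ref{thm:queue}.
\item If $0<c<1$, then $H$ is wild. By (R3), $\Res(G(Nx))$ is equivalent to the
  residue problem of a rescaling of $H$, which is undecidable by induction.
\end{itemize}

Finally, if $F(x)/x\to+\infty$ then $F'\to+\infty$ effectively. By
Lem.~\ref{lem:contraction}, the MSO theory of $\langle\nat;<,P_F\rangle$ is then
equivalent to $\Res(F)$.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

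Our results place some of the most familiar arithmetic predicates on the
undecidable side of MSO, and locate the boundary exactly for powers with fixed
exponents and for algebraic functions. The proofs are unconditional. The
sentences involved say only that a regular pattern occurs arbitrarily far to the
right, so the undecidability results also hold for weak MSO\@.

Several questions remain. Corollary~\ref{cor:class} says nothing about general
polynomials $f,g$ with $\deg f\mid\deg g$. The function $f^{-1}\circ g$ is then
tame, so our obstruction disappears. However, the theory can express the
solvability of the equations $f(y)-g(x)=c$, and Diophantine questions come to the
fore. Functions of superpolynomial growth also lie outside our scope. In
particular, we do not settle the case of the squares together with the powers of
$2$, which is governed by $F(x)=2^{x/2}$~\cite{BKNOVW}. Lastly, we have shown
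that the halting problem reduces to the MSO theory of the perfect powers, but we
do not know whether there is a reduction in the other direction.

\begin{thebibliography}{99}

\bibitem{AD} R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theoretical Computer Science}, 126(2):183--235, 1994.

\bibitem{BKNOVW} V.~Berth\'e, T.~Karimov, J.~Nieuwveld, J.~Ouaknine,
M.~Vahanwala, and J.~Worrell.
On the decidability of monadic second-order logic with arithmetic predicates.
In \emph{LICS}, 2024. Extended version: arXiv:2405.07953.

\bibitem{Toric} V.~Berth\'e, T.~Karimov, J.~Ouaknine, M.~Vahanwala, and
J.~Worrell.
The monadic theory of toric words. arXiv:2311.04895, 2023.

\bibitem{Bes} A.~S. Besicovitch.
On the linear independence of fractional powers of integers.
\emph{Journal of the London Mathematical Society}, 15:3--6, 1940.

\bibitem{Bos} M.~D. Boshernitzan.
Uniform distribution and Hardy fields.
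\emph{Journal d'Analyse Math\'ematique}, 62:225--240, 1994.

\bibitem{BZ} D.~Brand and P.~Zafiropulo.
On communicating finite-state machines.
\emph{Journal of the ACM}, 30(2):323--342, 1983.

\bibitem{BK} H.~Brown and J.~Konieczny.
Decidability of extensions of Presburger arithmetic by Hardy field functions.
arXiv:2508.19206, 2025.

\bibitem{Buchi} J.~R. B\"uchi.
On a decision method in restricted second order arithmetic.
In \emph{Logic, Methodology and Philosophy of Science}, pages 1--11. Stanford
University Press, 1962.

\bibitem{BL} J.~R. B\"uchi and L.~H. Landweber.
Definability in the monadic second-order theory of successor.
\emph{The Journal of Symbolic Logic}, 34:166--170, 1969.

\bibitem{CT} O.~Carton and W.~Thomas.
The monadic theory of morphic infinite words and generalizations.
\emph{Information and Computation}, 176(1):51--65, 2002.

\bibitem{DDMSS} J.-M. Deshouillers, M.~Drmota, C.~M\"ullner, A.~Shubin, and
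L.~Spiegelhofer.
Synchronizing automatic sequences along Piatetski-Shapiro sequences.
arXiv:2211.01422, 2022.

\bibitem{DDMS} J.-M. Deshouillers, M.~Drmota, C.~M\"ullner, and L.~Spiegelhofer.
Randomness and non-randomness properties of Piatetski-Shapiro sequences
modulo~$m$. arXiv:1812.03036, 2018.

\bibitem{ER} C.~C. Elgot and M.~O. Rabin.
Decidability and undecidability of extensions of second (first) order theory of
(generalized) successor.
\emph{The Journal of Symbolic Logic}, 31(2):169--181, 1966.

\bibitem{HS} P.~Hieronymi and C.~Schulz.
A strong version of Cobham's theorem. In \emph{STOC}, 2022.

\bibitem{KNO} T.~Karimov, J.~Nieuwveld, and J.~Ouaknine.
Rich sequences and decidability of arithmetic theories.
arXiv:2609.20415, 2026.

\bibitem{KN} L.~Kuipers and H.~Niederreiter.
\emph{Uniform Distribution of Sequences}. Wiley, 1974.

\bibitem{MSU} An.~Muchnik, A.~Semenov, and M.~Ushakov.
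Almost periodic sequences.
\emph{Theoretical Computer Science}, 304:1--33, 2003.

\bibitem{NO} J.~Nieuwveld and J.~Ouaknine.
On expansions of monadic second-order logic with dynamical predicates.
In \emph{MFCS}, volume 345 of \emph{LIPIcs}, 2025. arXiv:2507.16581.

\bibitem{OW} J.~Ouaknine and J.~Worrell.
On the decidability of metric temporal logic. In \emph{LICS}, 2005.

\bibitem{Rab} A.~Rabinovich.
On decidability of monadic logic of order over the naturals extended by monadic
predicates.
\emph{Information and Computation}, 205(6):870--889, 2007.

\bibitem{RT} A.~Rabinovich and W.~Thomas.
Decidable theories of the ordering of natural numbers with unary predicates.
In \emph{CSL}, pages 562--574. Springer, 2006.

\bibitem{Semenov} A.~L. Semenov.
Logical theories of one-place functions on the set of natural numbers.
\emph{Mathematics of the USSR-Izvestiya}, 22(3):587--618, 1984.

\bibitem{Thomas} W.~Thomas.
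Languages, automata, and logic.
In \emph{Handbook of Formal Languages}, volume~3, pages 389--455. Springer, 1997.

\bibitem{Vah} M.~Vahanwala.
Model checking for noisy toric words. arXiv:2610.23463, 2026.

\end{thebibliography}

\appendix

\section{Omitted proofs}\label{sec:omitted}

\begin{proof}[Proof of Lem.~\ref{lem:counting}]
For given $i$ and $M$, the property $|P'\cap[0,x]|\equiv i\pmod M$ of $x$ is
MSO-definable. Translate the given automaton into an MSO sentence about words.
Relativise its quantifiers to $\{p_0,p_1,\dots\}$, and replace ``the letter at
$x$ is $i$'' by this property. The resulting sentence holds exactly when the
automaton accepts $\langle a_n\bmod M\rangle_n$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:contraction}]
Consider an automaton with $q$ states, and let $M=(q+1)!$. For $g\ge q$, the state
reached and the set of states visited on reading $0^g$ from a given state depend
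only on $g\bmod M$. Compute $n_0$ such that $g_n\ge q$ for all $n\ge n_0$.
Acceptance is unaffected if, for these $n$, we replace $g_n$ by
$M+(g_n\bmod M)$. The resulting word is the image of
$\langle(c_n,g_n\bmod M)\rangle_n$ under a transducer that stores the first $n_0$
blocks.

For the second assertion, apply this with $g_n=p_{n+1}-p_n-1$ to reduce the MSO
theory to $\Res(p)$. The converse reduction is Lem.~\ref{lem:counting} with
$P'=\nat$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:hardy}]
All derivatives of $F$ are eventually monotone and have limits in
$[-\infty,+\infty]$. By l'H\^opital's rule, $F^{(r)}\to+\infty$ and
$F^{(r+1)}\to0$. Since $F^{(r)}$ is unbounded above, $F^{(r+1)}$ is eventually
positive, and hence eventually non-increasing.

Now let $r=1$. As $F''$ converges, $F'''$ tends to $0$, so $|F'''|$ is eventually
non-increasing. The function $(F''')^3/(F'')^4$ lies in the Hardy field, and so
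has a limit. If this limit were non-zero, then the derivative
$\frac13|F'''|(F'')^{-4/3}$ of $(F'')^{-1/3}$ would eventually exceed a positive
constant. We would then have $F''=O(x^{-3})$, and $F'$ would be bounded, which is
a contradiction. Hence $F'''=o\big((F'')^{4/3}\big)$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:weyl}]
Let $\alpha t^d$ be the leading term of $\psi$. For $\varphi$ with this leading
term, put $z(\varphi)=\langle\Delta^s\varphi(0)\rangle_{s=0}^{d-1}$, regarded as
a point of $\mathbb T=(\rel/M\intg)^d$. Every point of $\mathbb T$ arises in this
way. Replacing $\varphi(t)$ by $\varphi(t+1)$ acts on $\mathbb T$ by the
continuous map
\begin{equation*}
  \sigma(z_0,\dots,z_{d-1})
  =(z_0+z_1,\ \dots,\ z_{d-2}+z_{d-1},\ z_{d-1}+d!\,\alpha)\,.
\end{equation*}
Every non-trivial integer combination of the numbers $\Delta^s\varphi(u)/M$, for
$0\le s<d$, is a non-constant polynomial in $u$ with irrational leading
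coefficient. By Weyl's theorem and Weyl's criterion, every forward orbit of
$\sigma$ is therefore dense.

For integers $t\ge0$, Newton's formula gives
\begin{equation*}
  \varphi(u+t)-\psi(t)
  =\sum_{s=0}^{d-1}\binom ts\big(\Delta^s\varphi(u)-\Delta^s\psi(0)\big)\,.
\end{equation*}
So there is an open neighbourhood $O$ of $z(\psi)$ such that $u$ has the required
property whenever $\sigma^u(z(\varphi))\in O$. The open sets $\sigma^{-u}(O)$,
for $u\ge0$, cover $\mathbb T$. By compactness, those with $u\le U_0$ already
cover it, for some $U_0$.
\end{proof}

\end{document}
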